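\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\lcl}{\textsc{lcl}}
\newcommand{\bg}{\mathsf{begin}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\edge}{\mathsf{edge}}
\newcommand{\pth}{\mathsf{path}}
\newcommand{\lad}{\mathsf{ladder}}

\begin{document}
\title{Separators and locally checkable labellings\\ on graphs of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two families of locally checkable labelling problems whose complexities in the \textsc{local} model are impossible on trees:
\begin{enumerate}
\item \emph{Bounded pathwidth.} For every rational $0<\alpha<1$, the complexity $n^\alpha$ occurs on series-parallel graphs of bounded pathwidth. The complexity $n^{2/3}$ occurs at pathwidth~7.
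\item \emph{Treewidth two.} On series-parallel graphs, the complexity $\log^k n$ occurs for every integer $k\ge2$, and so does $n^\alpha$ for some irrational $\alpha$.
\end{enumerate}
All complexities are determined up to a factor of $\log^* n$. This refutes Chang's conjectured classification for minor-closed graph classes, both for bounded pathwidth and for bounded treewidth. In particular, the gap between $\omega(\log n)$ and $n^{o(1)}$, proved by Chang and Pettie for trees, does not extend to treewidth two.
\end{abstract}

\section{Introduction}
A theorem about trees that is proved by pumping can usually be extended to graphs of bounded treewidth. This paper concerns a case where such an extension has been conjectured, and turns out to be false.

The theorem in question classifies \emph{locally checkable labellings} (\lcl s). These are problems on graphs of bounded degree, such as colouring or maximal matching, whose solutions can be verified by looking at neighbourhoods of constant radius~\cite{NS}. The complexity of an \lcl\ is the number of communication rounds needed to solve it in the \textsc{local} model~\cite{Linial}. On trees, a long line of work~\cite{CKP,CP,BBOS,Chang20,GRB} has shown that the deterministic complexity of a solvable \lcl\ is always one of
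\begin{equation}\label{eq:trees}
O(1),\qquad \Theta(\log^* n),\qquad \Theta(\log n),\qquad \Theta(n^{1/k})\ \text{ for } k\in\{1,2,\ldots\}.
\end{equation}
The gaps above $\log n$ come from pumping. Chang and Pettie~\cite{CP} excluded everything between $\omega(\log n)$ and $n^{o(1)}$, and the gaps between consecutive roots of $n$ were proved in~\cite{BBOS,Chang20}.

General graphs behave differently. Their polynomial exponents are dense, and powers of $\log n$ occur as well~\cite{BHKLOS,BBOS}. The problems that show this simulate machines on grids, so their hard instances have unbounded treewidth. Chang~\cite{Chang24} proved that the complexities between $\log n$ and $n$ are dense on every minor-closed class of unbounded treewidth. This leaves the middle column of the following table.
\begin{center}
\begin{tabular}{r|ccc}
 & trees & bounded treewidth & planar graphs\\ \hline
exponents other than $1/k$ & no & ? & yes\\
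between $\omega(\log n)$ and $n^{o(1)}$ & no & ? & yes
\end{tabular}
\end{center}
In the same paper, Chang conjectured a classification for all minor-closed classes, in which both question marks become ``no''. According to it, a class of bounded treewidth and unbounded pathwidth has exactly the complexities in~\eqref{eq:trees}, and a class of bounded pathwidth has a finite subset of them.

We show that both answers are ``yes'', already for treewidth two. Every rational exponent occurs, even on graphs of bounded pathwidth (Theorem~\ref{thm:pathwidth}). Without the bound on pathwidth, we also get powers of $\log n$ and irrational exponents (Theorem~\ref{thm:treewidth}). Our upper and lower bounds differ by a factor of $\log^* n$, which is far smaller than the conjectured gaps.

The main difficulty is that an algorithm must handle every input graph, and not only the ones we intend. A grid can be described by local rules, because it is held together by short cycles. Our graphs have long cycles, and local rules cannot see how these close up. First-order logic with the edge relation has the same weakness, and our remedy resembles the one in Boja\'nczyk's paper on separator logic~\cite{Boj}, a logic found independently by Schirrmacher, Siebertz and Vigny~\cite{SSV}. The idea in~\cite{Boj} is that statements of the form ``every path from $x$ to $y$ meets $Z$'' reveal how a graph is assembled from smaller graphs with ports. One can then reason about the prime factors, i.e.~the components left after removing the ports, one at a time. We use such statements to describe the intended graphs. A counterexample to such a statement is a path, and an algorithm can write this path into its output and be excused from further work. We then prove that a ball without counterexamples is large, by induction on its factors.

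\paragraph*{Sources of the ingredients.}
Excusing an algorithm that points to an error in its input is a standard device~\cite{BHKLOS,BBOS}. There the errors are local, while ours include long paths and cycles. The graphs in Section~\ref{sec:treewidth} are bounded degree relatives of the diamond graphs from metric embedding theory~\cite{NR}. The proofs rely on two classical results, about symmetry breaking and about series-parallel digraphs, which are stated where they are used.

\section{Locally checkable labellings and separators}
This section introduces a way of specifying graphs, and shows how a specification gives rise to an \lcl. After it, distributed algorithms will no longer be needed. Graphs are finite and simple, and have maximum degree at most three. Edges will carry orientations, but paths, cycles and distances ignore these unless called \emph{directed}. Paths do not repeat vertices. A graph is \emph{series-parallel} if its treewidth is at most two. Logarithms have base two.

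\subsection{Locally checkable labellings}
An \lcl\ consists of finite sets of input and output labels, a radius, and a list of allowed labelled neighbourhoods of that radius. Given a graph with input labels, the task is to choose output labels so that every neighbourhood is allowed. We place labels on both vertices and half-edges.\footnote{Half-edge labels are only a convenience. A vertex can store them relative to a distance-two colouring. For input labels, this colouring is part of the input, and a vertex where it is improper counts as faulty in the sense defined below. For output labels, such a colouring is computed in $O(\log^* n)$ rounds~\cite{Linial}.}

In the \textsc{local} model, the vertices know the number $n$ of vertices, and have distinct identifiers of $O(\log n)$ bits. An algorithm with $T$ rounds chooses the output of each vertex as a function of its neighbourhood of radius $T$. A randomised algorithm also has random bits at each vertex, and must succeed with probability more than $1/2$ on every input.

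\begin{definition}
An \lcl\ has \emph{complexity about $f(n)$} on a class $\mathcal C$ if
\begin{enumerate}
\item a deterministic algorithm solves it on all graphs in $O(f(n)\log^* n)$ rounds;
\item every algorithm that solves it on the connected graphs from $\mathcal C$, even a randomised one, needs $\Omega(f(n))$ rounds.
\end{enumerate}
\end{definition}
Since the upper bound concerns all graphs, this property passes from $\mathcal C$ to every larger class.

\subsection{Specifications}
Our inputs are graphs with oriented edges and with vertex labels from a finite set. Two of the labels are \emph{root} and \emph{sink}. Besides its label, each sink holds an input bit. The bits are ignored by all definitions in this subsection.

A \emph{probe} is either a path $v_1\cdots v_k$, or such a path together with an edge $v_kv_i$ for some $i\le k-2$. In the second case the probe is \emph{closed}, and $v_i$ is its \emph{marked} vertex. A closed probe is thus a cycle with a possibly empty tail. The \emph{trace} of a probe is the word that lists, in order, the labels of its vertices and the directions of its edges, and indicates the marked vertex.

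\begin{definition}[Specification]
A \emph{specification} consists of a set of \emph{intended graphs} and a regular language of traces. Probes with a trace in this language are called \emph{forbidden}. Every intended graph must be connected, have exactly one root and at least one sink, and contain no forbidden probe.
\end{definition}

\begin{example}[Separators]
Consider the statement ``every two vertices labelled $a$ are separated by the vertices labelled $b$''. It is expressed by forbidding the paths that join two vertices labelled $a$ and avoid the label $b$.
\end{example}

The \emph{star} of a vertex consists of its label and its incident edges, with their orientations and the labels of their other endpoints. There are finitely many possible stars. A vertex of an arbitrary input graph is \emph{faulty} if its star appears in no intended graph. This includes the endpoints of an edge whose half-edge labels do not describe an orientation.

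\begin{definition}[Blank ball]
Let $r$ be a root in an input graph, and let $B$ be the subgraph induced by the vertices at distance at most $R\ge1$ from $r$. We call $B$ a \emph{blank ball of radius $R$} if it contains no sink, no faulty vertex, no root other than $r$, and no forbidden probe. Its \emph{rim} is the set of vertices at distance exactly $R$ from $r$.
\end{definition}

Faultiness is evaluated in the whole graph. Note that a vertex of $B$ outside the rim has all its neighbours in $B$.

\subsection{From specifications to labelling problems}
The problem associated with a specification asks each root to announce the bit of some sink, unless it can show that the graph is not an intended one.

\begin{theorem}\label{thm:compile}
For every specification there is an \lcl\ with the following properties.
\begin{enumerate}
\item\label{it:lower} Suppose that in some intended graph all sinks are at distance at least $d$ from the root. Then every algorithm, even a randomised one, that solves the \lcl\ on this graph for all choices of the bits needs at least $d$ rounds.
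\item\label{it:upper} Suppose that no graph with $n$ vertices has a blank ball of radius $R(n)$. Then the \lcl\ can be solved deterministically on all graphs in $O(R(n)\log^* n)$ rounds.
\end{enumerate}
\end{theorem}

\subsubsection{The problem and its lower bound}
Each root outputs a bit, called its \emph{answer}, and one of three \emph{colours}. Each vertex outputs at most twelve \emph{visits}. A visit may point to a predecessor and to a successor, which are visits at neighbouring vertices. We require that these pointers are mutually inverse, that each root has exactly one visit without a predecessor, and that other vertices have no such visit. The visits therefore form one walk starting in each root, called its \emph{wire}, and possibly some circuits.

Visits carry finitely many further bits, subject to the following local rules.
\begin{itemize}
\item The answer and colour of a root are copied along its wire.
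\item A visit may be \emph{flagged}. The successor of a flagged visit is flagged, and each vertex has at most one flagged visit.
\item A flagged visit may be \emph{marked}. A control bit is passed from visit to visit, starting from 0 at the root. It must change from 0 to 1 at a marked visit, and stays the same elsewhere. Thus a wire has at most one marked visit, and a circuit has none.
\item The flagged visits carry a run of a finite automaton for the forbidden traces.
\end{itemize}
Finally, every wire must end in one of four ways:
\begin{enumerate}
\item[(a)] in a sink whose bit equals the answer carried by the wire;
\item[(b)] in a faulty vertex;
\item[(c)] in a root whose colour differs from the colour carried by the wire;
\item[(d)] with the automaton accepting. If the wire has a marked visit, then its last visit must select an edge to a vertex with a marked visit, and the automaton reads this as the closing edge.
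\end{enumerate}
All of these conditions can be checked in constant radius, so we have an \lcl.

Consider a solution on an intended graph. There is only one wire, and hence at most one marked visit in the whole graph. The flagged part of the wire does not repeat vertices, so ending (d) would exhibit a forbidden probe. Endings (b) and (c) are impossible as well. Hence the answer is the bit of some sink. Now set all bits to 0, or all bits to 1. With fewer than $d$ rounds, the answer has the same distribution in both cases, and so in one case it is wrong with probability at least $1/2$. This proves item~\ref{it:lower}.

\subsubsection{The algorithm}
We use the following classical result~\cite{CV,GPS}. Suppose that each of at most $n$ processors, with distinct identifiers of $O(\log n)$ bits, has one target other than itself. Then $O(\log^* n)$ rounds of communication between processors and their targets suffice to compute a colouring with three colours in which every processor differs from its target.

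Let $R=R(n)$. Each vertex within distance $R$ of some root joins the \emph{cell} of the nearest root, with ties broken by identifiers. Each cell is spanned by a tree of shortest paths from its root. Call a root \emph{lonely} if no edge joins its cell to another cell.

The cell of a lonely root is its entire ball of radius $R$, and this ball has no other root. Since the ball is not blank, it contains a sink, a faulty vertex or a forbidden probe. The root sends its wire along a shortest path to this object, and then along the probe if there is one. This achieves (a), (b) or (d) inside the cell, with at most two visits per vertex.

Every other root chooses an edge from its cell to another cell. Its \emph{trunk} is the tree path to this edge, followed by the edge. Suppose that the trunks ending in the cell of $r$ belong to $r_1,\ldots,r_k$, listed according to the depth-first order of their endpoints in the tree of $r$. The target of $r_i$ is $r_{i+1}$ for $i<k$, and the target of $r_k$ is $r$. The wire of $r_i$ reaches its target by following its own trunk, then the tree of $r$, and then, if $i<k$, the trunk of $r_{i+1}$ in reverse.

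Each trunk is used by at most two wires. The middle parts of the wires use each tree edge at most twice, because every subtree is an interval in depth-first order. Hence each edge is traversed at most four times, and twelve visits per vertex are enough. These wires have no flags and avoid the cells of lonely roots. Every target is at distance $O(R)$, so the colouring needed for (c) is found in $O(R\log^* n)$ rounds. This proves item~\ref{it:upper}, and with it Theorem~\ref{thm:compile}.

\paragraph*{Padding.}
In both specifications below, a sink of an intended graph may be followed by a directed path of any length, whose vertices have a special padding label. We do not mention this again in the definitions. Padding turns an intended graph with at most $n$ vertices into one with exactly $n$ vertices. A blank ball has no padding vertices, since it is connected and has neither sinks nor faulty vertices.

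\section{Bounded pathwidth and rational exponents}\label{sec:pathwidth}
Our first application of Theorem~\ref{thm:compile} is the following.

\begin{theorem}\label{thm:pathwidth}
For every rational $0<\alpha<1$ there are a number $p$ and an \lcl\ that has complexity about $n^\alpha$ on series-parallel graphs of pathwidth at most $p$. For $\alpha=2/3$ one can take $p=7$.
\end{theorem}

\subsection{Links and ladders}
A \emph{link} is a graph with two ports, labelled $\bg$ and $\en$. Its \emph{length} is the distance between the ports. Links come in \emph{kinds}, and each kind has an \emph{exponent}. A link with exponent $\alpha$ and $m$ vertices will have length $O(m^\alpha)$.

\begin{definition}[Kinds]\label{def:kinds}
Kinds and their links are defined by induction.
\begin{itemize}
\item \textbf{Edge.} The kind $\edge$ has exponent 0. Its only link is a directed edge from $\bg$ to $\en$.
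\item \textbf{Path.} The kind $\pth$ has exponent 1. Its links are the directed paths from $\bg$ to $\en$, with a third label on the inner vertices.
\item \textbf{Ladder.} If $Z$ and $W$ are kinds with exponents $a<b$, respectively, then $\lad(Z,W)$ is a kind with exponent
\[ \frac{b}{1+b-a}. \]
Its links have the following form, for any $k\ge1$:
\[
\begin{tikzcd}
\bg \ar[r,"Z"] & x_1 \ar[r,"Z"] \ar[d,"W"'] & x_2 \ar[r,"Z"] \ar[d,"W"'] & \cdots \ar[r,"Z"] & x_k \ar[d,"W"'] \ar[d,bend left=60,"Z"] \\
\en & y_1 \ar[l,"Z"] & y_2 \ar[l,"Z"] & \cdots \ar[l,"Z"] & y_k \ar[l,"Z"]
\end{tikzcd}
\]
An arrow from $u$ to $v$ stands for an arbitrary link of the indicated kind, with an edge from $u$ to its $\bg$ and an edge from its $\en$ to $v$. The links of kind $Z$ are \emph{rails} and those of kind $W$ are \emph{rungs}. The vertices $x_i$ are labelled \emph{fork}, and the vertices $y_i$ are labelled \emph{join}.
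\end{itemize}
\end{definition}

A kind is an expression, and each occurrence of a subexpression uses its own copies of the labels. The \emph{$\tau$-labels} are those of an occurrence $\tau$ and of the subexpressions below it. When $\tau$ is a ladder, a \emph{$\tau$-node} is a vertex with one of the four labels that belong to $\tau$ itself, i.e.~its ports, forks and joins.

\begin{example}[The exponent $2/3$]
A link of kind $Q=\lad(\edge,\pth)$ and length $d$ can be built from $d$ rungs of length $d$, using $O(d^2)$ vertices. Now consider $\lad(Q,\pth)$. Take $\sqrt d$ rungs of length $d$, and rails of length $\sqrt d$. Each rung and each rail has $O(d)$ vertices, so we get length at least $d$ from $O(d^{3/2})$ vertices.
\end{example}

\begin{lemma}\label{lem:rationals}
Every rational number in $[0,1]$ is the exponent of some kind.
\end{lemma}
\begin{proof}
We use induction on the denominator. The numbers 0 and 1 are given. If $0<u/v\le1/2$, take $\lad(\edge,W)$, where $W$ has exponent $u/(v-u)$. If $1/2<u/v<1$, take $\lad(Z,\pth)$, where $Z$ has exponent $(2u-v)/u$.
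\end{proof}

\begin{lemma}\label{lem:long}
If a kind has exponent $\alpha>0$, then for every real $d\ge1$ it has a link of length at least $d$ with $O(d^{1/\alpha})$ vertices.
\end{lemma}
\begin{proof}
This is clear for paths. For a ladder, take $k=\lceil d^{1-a/b}\rceil$ rungs of length at least $d$, and rails of length at least $d^{a/b}$. By induction, each of these needs $O(d^{1/b})$ vertices. (If $a=0$, the rails are single edges.) A path between the ports crosses some rung or all rails, so its length is at least $d$. The number of vertices is $O(d^{1-a/b+1/b})=O(d^{1/\alpha})$.
\end{proof}

\subsection{The specification}
Fix a kind $\tau_0$ with exponent $\alpha\in(0,1)$. An intended graph is a link of kind $\tau_0$, with an edge from a root to its $\bg$ and an edge from its $\en$ to a sink.

These graphs are built by series and parallel composition, so they have treewidth at most two. They also have bounded pathwidth. Indeed, the diagram in Definition~\ref{def:kinds} has a path decomposition with bags of size at most three, even with paths attached at its two ports. For each arrow, take a bag that contains both its endpoints, and insert next to it a decomposition of the corresponding link, with this bag added throughout. Each level of ladders thus increases the pathwidth by at most three. For $\lad(Q,\pth)$, the resulting bound is $1+3+3=7$.

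To describe the forbidden probes, let $\tau=\lad(Z,W)$. Consider a path between two $\tau$-nodes, or a cycle through a $\tau$-node, that uses only $\tau$-labels. The $\tau$-nodes cut it into \emph{steps}. A step is \emph{forward} if its inner vertices start with the $\bg$ label of $Z$ or $W$ and finish with the matching $\en$ label, and \emph{backward} if its reverse is forward. It is a \emph{rail step} or a \emph{rung step} according to whether these labels belong to $Z$ or $W$.

For each occurrence $\tau$ of a subexpression of $\tau_0$, including $\tau_0$ itself, we forbid the following probes, in which all vertices have $\tau$-labels. The last three items apply only to ladders.
\begin{enumerate}
\item[(L1)] A path between two distinct vertices that both have the $\bg$ label of $\tau$, or both have its $\en$ label.
\item[(L2)] A cycle of forward steps.
\item[(L3)] A forward rail step from a join to a fork.
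\item[(L4)] A path from the $\bg$ of $\tau$ that consists of forward steps followed by one backward rung step. Symmetrically, a path from the $\en$ of $\tau$ that consists of backward steps followed by one forward rung step.
\end{enumerate}
These are regular conditions on traces. Intended graphs visibly avoid (L1)--(L3). They avoid (L4) because every forward path from $\bg$ to $y_i$ passes through $x_i$, so going back along the rung would repeat a vertex. The other half of (L4) is symmetric.

\begin{lemma}\label{lem:ladder-ball}
In a graph with $n$ vertices, every blank ball has radius $O(n^\alpha)$.
\end{lemma}

This lemma is all that is missing from Theorem~\ref{thm:pathwidth}. We choose $\tau_0$ by Lemma~\ref{lem:rationals} and apply Theorem~\ref{thm:compile}. The lower bound comes from Lemma~\ref{lem:long} and padding, and the upper bound from Lemma~\ref{lem:ladder-ball}.

\subsection{Crossing a factor}
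We now prove Lemma~\ref{lem:ladder-ball}. Fix a blank ball $B$. A \emph{$\tau$-factor} is a connected component of the subgraph of $B$ induced by the $\tau$-labels. Its \emph{ports} are its vertices with the $\bg$ or $\en$ label of $\tau$. By (L1), a factor has at most one port of each sort. Since no vertex is faulty, the only edges of $B$ that leave the factor are the edge into its $\bg$ and the edge out of its $\en$. In other words, the ports separate the factor from the rest of the ball, as for the prime factors of~\cite{Boj}.

A factor need not be a link, or even a part of one. Nevertheless, it is no harder to get out of.

\begin{claim}\label{claim:cross}
Let $\tau$ have exponent $\gamma$, and let $K$ be a $\tau$-factor with $m$ vertices. From each port of $K$ there is a path in $K$ of length $O(m^\gamma)$ that ends in the rim or in a port of the other sort. The constant depends only on $\tau$.
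\end{claim}
\begin{proof}
We use induction on $\tau$. Reversing all edges, and exchanging $\bg$ with $\en$ and forks with joins, preserves both the links and the conditions (L1)--(L4). It is therefore enough to start in a $\bg$ port. For edges and paths we follow the outgoing edges. No vertex is repeated, because all in-degrees are one.

Let $\tau=\lad(Z,W)$, with exponents $a<b$. Call a $W$-factor inside $K$ \emph{small} if it has at most $m^{\gamma/b}$ vertices, and \emph{big} otherwise. The number of big factors is at most
\[ t=m^{1-\gamma/b}\ge1. \]
The \emph{rung} of a fork or join outside the rim is the $W$-factor attached to it. Each $W$-factor is the rung of at most one fork and at most one join.

Starting in the $\bg$ of $K$, we walk by forward steps. At a fork with a small rung we enter the rung, and at every other $\tau$-node we enter the outgoing $Z$-factor. Each factor is crossed along the path given by the induction assumption. We stop as soon as we reach
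\begin{enumerate}
\item[(i)] the rim, or the $\en$ of $K$; or
\item[(ii)] a join that has a small rung and was entered by a rail step.
\end{enumerate}
Distinct $\tau$-nodes lead into distinct factors. The first repetition of a $\tau$-node would thus give a cycle as in (L2). Hence the walk is a path, and it does stop.

A rung step ends in a join, and by (L3) no fork comes after a join. So the walk has at most one rung step, and every fork on it, except possibly the last one, has a big rung. Every join on it, except possibly the first and the last one, also has a big rung. It follows that the walk has $O(t)$ steps.

Suppose that we stop at a join as in (ii), outside the rim. Its rung has not been used by the walk, since otherwise this join would have been entered by a rung step. We continue into the rung from its $\en$, using the induction assumption. We claim that this brings us to the rim. If not, we arrive at the $\bg$ of the rung, and from there at a fork in $B$. This fork is not on the walk, because the walk takes every small rung that it meets at a fork. We have therefore traced a path as in (L4), a contradiction.

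It remains to estimate the length. We have used at most two small rungs, at a cost of $O((m^{\gamma/b})^b)=O(m^\gamma)$. We have also used $O(t)$ disjoint $Z$-factors, with sizes $m_1,m_2,\ldots$ adding up to at most $m$. By concavity, their cost, including the adjacent edges, is
\[
O\Big(\sum_i m_i^a\Big)=O(t^{1-a}m^a)=O(m^\gamma).
\]
The last equality holds because
\[
(1-a)\Big(1-\frac\gamma b\Big)+a=\frac{(1-a)(b-a)}{1+b-a}+a=\frac{b}{1+b-a}. \qedhere
\]
\end{proof}

Apply the claim to the $\tau_0$-factor adjacent to the root. The resulting path ends in the rim, since an $\en$ of $\tau_0$ outside the rim would be followed by a sink in $B$. Hence the radius is $O(n^\alpha)$. This proves Lemma~\ref{lem:ladder-ball} and Theorem~\ref{thm:pathwidth}.

\section{Treewidth two and powers of the logarithm}\label{sec:treewidth}
In a ladder, only one of the two branches at a fork continues the recursion, and this is why the pathwidth is bounded. Letting both branches continue gives further complexities.

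\begin{theorem}\label{thm:treewidth}
For every integer $k\ge2$, there are \lcl s whose complexities on series-parallel graphs are about
\[ \log^k n \qquad\text{and}\qquad n^{\log k/\log(2k)}. \]
\end{theorem}

The second exponent is irrational unless $k$ is a power of two. Neither $n^{2/3}$ nor $\log^2 n$ is within a factor of $\log^* n$ of a function in~\eqref{eq:trees}. Our two theorems therefore give the following.

\begin{corollary}
Chang's conjecture fails for the class of graphs of pathwidth at most $p$, for every $p\ge7$. It also fails for every minor-closed class of bounded treewidth that contains all series-parallel graphs. On the latter classes, there are complexities between $\omega(\log n)$ and $n^{o(1)}$, and strictly between $n^{1/(k+1)}$ and $n^{1/k}$ for every $k\ge1$.
\end{corollary}

\subsection{The specification}
Fix a finite alphabet with a distinguished letter $A_0$, and a substitution $\sigma$ that maps each letter to a nonempty word. Define
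\[
g(i)=\max_A|\sigma^i(A)|,\qquad
D(m)=\min_{h\ge0}\Big(g(0)+\cdots+g(h)+\frac m{2^h}\Big).
\]
Both functions are nondecreasing. We write $\ell$ for the constant $g(1)$.

A \emph{slot} is either a pair $(A,j)$ with $1\le j\le|\sigma(A)|$, or the symbol $\top$. The \emph{letter} of $(A,j)$ is the $j$-th letter of $\sigma(A)$, and the letter of $\top$ is $A_0$. For each slot there are three vertex labels, called \emph{dot}, \emph{fork} and \emph{join}.

\begin{definition}[Item]
Let $q$ be a slot with letter $A$. An \emph{item} for $q$ is either a single dot with slot $q$, or consists of a fork and a join with slot $q$, and two \emph{branches}. Each branch is a sequence of items for the slots $(A,1),\ldots,(A,|\sigma(A)|)$. Directed edges lead from the fork, through these items in order, to the join. An edge enters an item at its fork or dot, and leaves it at its join or dot.
\end{definition}

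To obtain an intended graph, take a tree that is directed away from its root, in which the root has one child and every other inner vertex has two children. These other inner vertices are labelled \emph{splitter}, and the leaves are sinks. Then insert an item for $\top$ into every edge. The result is series-parallel. We forbid two sorts of closed probes.
\begin{enumerate}
\item[(S1)] A cycle that is not the union of two directed paths from a fork to a join with the same slot.
\item[(S2)] A closed probe that starts in a root, and whose marked vertex has one incoming and one outgoing edge on the cycle.
\end{enumerate}
Both conditions are regular. To see that intended graphs avoid them, take a cycle and the smallest item that contains it. The cycle crosses both branches of this item. By induction, every path that crosses an item is directed, which excludes (S1). The fork and join of the item separate its other vertices from the root, which excludes (S2).

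\begin{lemma}\label{lem:item-ball}
In a graph with $n$ vertices, every blank ball has radius
\[ O\Big(\sum_{0\le j\le\log n}D(n/2^j)\Big). \]
\end{lemma}

We first derive Theorem~\ref{thm:treewidth} from this lemma and Theorem~\ref{thm:compile}. The \emph{complete item of height $h$} is the item for $\top$ in which every dot lies inside exactly $h$ branches. It has $O(\sum_{i\le h}2^i|\sigma^i(A_0)|)$ vertices, and every path across it has at least $\sum_{i\le h}|\sigma^i(A_0)|$ vertices.

\paragraph*{Powers of $n$.}
Use one letter $A$, with $\sigma(A)=A^k$, and let $\alpha=\log k/\log(2k)$. Taking $h=\lceil\log m/\log(2k)\rceil$ gives $D(m)=O(m^\alpha)$, so blank balls have radius $O(n^\alpha)$. For the lower bound, put a complete item of height $h$ between the root and a single sink. This graph has $O((2k)^h)$ vertices, and the sink is at distance at least $k^h=((2k)^h)^\alpha$.

\paragraph*{Powers of $\log n$.}
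Use letters $C_1,\ldots,C_{k-1}$, with $A_0=C_{k-1}$ and
\[ \sigma(C_1)=C_1,\qquad \sigma(C_j)=C_jC_{j-1}\quad\text{for } j>1. \]
Then $|\sigma^i(C_j)|=\Theta((i+1)^{j-1})$. Taking $h=\lceil\log n\rceil$ gives $D(n)=O(\log^{k-1}n)$, so blank balls have radius $O(\log^k n)$. For the lower bound, let $h=\lfloor(\log n)/3\rfloor$. Take the tree with $h$ splitters on every path from the root to a sink, and insert a complete item of height $h$ into every edge. For large $n$ this graph has at most $n$ vertices, and all sinks are at distance $\Omega(h\cdot h^{k-1})=\Omega(\log^k n)$.

\subsection{The structure of a blank ball}
The rest of this section proves Lemma~\ref{lem:item-ball}. Fix a blank ball $B$. The labels no longer tell us where an item ends, since items with the same slot can be nested to any depth. We recover the factors from the cycles instead.

A \emph{block} is a maximal 2-connected subgraph of $B$ with at least three vertices. Since degrees are at most three, blocks are disjoint. All edges outside blocks are cut edges of $B$. The root has degree one, and so each block has a unique \emph{entry}: the vertex where every path from the root first meets it.

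We also need an unlabelled version of items. A \emph{network} is either a single vertex, or consists of two \emph{poles} and two branches. Each branch is a possibly empty sequence of networks, chained by directed edges from the first pole to the second.

\begin{claim}\label{claim:blocks}
Every block is a network, and its entry is one of its poles. The poles of this network, and of every network nested in it, are a fork and a join with the same slot.
\end{claim}
\begin{proof}
Let $K$ be a block. By (S1) it has no directed cycle. Every two vertices of $K$ lie on a common cycle. So, again by (S1), there is exactly one \emph{initial} vertex, with no incoming edge in $K$, and exactly one \emph{final} vertex, with no outgoing edge in $K$. The entry has two edges in $K$, and by (S2) it is initial or final. Suppose that it is initial, the other case being symmetric.

We use the following theorem~\cite{Duffin,VTL}. An acyclic digraph with one initial and one final vertex can be built from single edges by series and parallel composition, unless it contains four vertices $s,x,y,t$ and five internally disjoint directed paths
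\[ s\to x,\qquad s\to y,\qquad x\to y,\qquad x\to t,\qquad y\to t. \]
Suppose that $K$ contains such paths. The last three form a cycle. Go from the root to the entry, then along a directed path to $s$, and then along $s\to y$. By acyclicity, this is a path that first meets the cycle in $y$. This contradicts (S2).

Hence $K$ is built by series and parallel composition, and by 2-connectivity the outermost composition is parallel. In-degrees and out-degrees are at most two, so each parallel composition has two branches, each starting and ending with a single edge. Degrees are at most three, so two parallel compositions in series cannot share a vertex. Thus $K$ is a network. The last assertion follows by applying (S1) to a cycle through both branches of a network.
\end{proof}

We will use two facts about edges in $B$, which hold because no vertex is faulty.
\begin{enumerate}
\item[(F1)] If the slot of a fork has letter $A$, then its successors have slot $(A,1)$. Symmetrically, if the slot of a join has letter $A$, then its predecessors have slot $(A,|\sigma(A)|)$.
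\item[(F2)] If an edge goes from a join or dot to a fork or dot, then the two slots are $(A,j)$ and $(A,j+1)$, for some $A$ and $j$.
\end{enumerate}

A block can still differ from an item, because a single-vertex network inside it need not be a dot. Call such a vertex a \emph{stray}. A stray has degree three in the input graph. Unless it is in the rim, its third edge is a cut edge that leads away from the root. The next claim shows that strays cannot slow us down by much, since they offer a way into a smaller part of the ball. Define the \emph{weight} of a cut edge to be the number of vertices of $B$ that it separates from the root.

\begin{claim}\label{claim:halve}
After crossing a cut edge of weight $m$ away from the root, one can in $O(D(m))$ further steps either reach the rim, or cross a cut edge of weight at most $m/2$ away from the root.
\end{claim}
\begin{proof}
Assume that the given edge is crossed along its orientation. The other case is symmetric. We stop whenever we meet the rim, so we may assume that all neighbours of the current vertex are in $B$.

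We first explain how to cross a block $K$ that lies beyond the given edge and is entered at its first pole. Call a stray of $K$ \emph{good} if it is in the rim, or if its third edge has weight at most $m/2$. The third edges of distinct strays lead to disjoint parts of $B$, so at most one stray is not good. Walk from the first pole along directed edges of $K$, choosing a branch uniformly at random whenever there is a choice. Stop at the second pole or at a good stray.

The \emph{depth} of a vertex or network in $K$ is the number of branches that contain it. Suppose that the walk enters a branch of a network whose slot has letter $A$. By (F1), (F2) and Claim~\ref{claim:blocks}, the letters of the networks that precede the first stray of this branch form a prefix of $\sigma(A)$. If there is no stray, this applies to all networks of the branch. Hence a walk that passes no stray meets at most $g(i)$ networks of depth $i$, apart from the stray where it may stop.

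Our walk passes at most one stray. By (F2), this stray is followed in its branch by at most $\ell$ networks before the next stray or the end of the branch. Each of them accounts for at most $g(i)$ further networks of depth $i$. The walk therefore always visits $O(g(i))$ vertices of depth $i$. On the other hand, a fixed vertex of depth $i$ is visited with probability at most $2^{-i}$. For every $h$, the expected length of the walk is thus at most
\[ O\big(g(0)+\cdots+g(h)\big)+\frac m{2^h}. \]
It follows that some walk of length $O(D(m))$ reaches a good stray or the second pole.

Now consider the vertex $v$ that we reach after crossing a cut edge along its orientation, away from the root. There are three cases.
\begin{itemize}
\item If $v$ has degree three and is in no block, then its other two edges are cut edges. One of them has weight at most $m/2$, and we are done.
\item If $v$ is a dot, then we continue along its outgoing edge, which is a cut edge.
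\item If $v$ is in a block, then it is the entry. By Claim~\ref{claim:blocks} it is a pole, and it is the first pole, because we arrived by an incoming edge. We cross the block as above. At a good stray we are done. At the second pole we continue along its outgoing edge, which is a cut edge.
\end{itemize}
In the last two cases, we enter at a fork or dot and leave at a join or dot with the same slot. By (F2), this happens at most $\ell$ times in a row. The total cost is $O(D(m))$.
\end{proof}

The edge at the root is a cut edge of weight less than $n$. Starting from it, apply Claim~\ref{claim:halve} repeatedly. Weights are positive and are halved each time, so the process ends in the rim, after a total of $O(\sum_{j\le\log n}D(n/2^j))$ steps. This proves Lemma~\ref{lem:item-ball} and Theorem~\ref{thm:treewidth}.

\section{Future work}
The classification for minor-closed classes now needs a new conjecture. Here are some questions on the way to one.
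\begin{enumerate}
\item \textbf{Exact bounds.} The factor $\log^* n$ is spent only on showing that two nearby roots are distinct. We have not determined whether it can be avoided.
\item \textbf{Fixed pathwidth.} The pathwidth in Theorem~\ref{thm:pathwidth} depends on the exponent. Are there only finitely many exponents for each fixed pathwidth, and are they all rational?
\item \textbf{Smaller classes.} Our hard instances contain subdivisions of $K_{2,3}$. The list~\eqref{eq:trees} may still be complete for outerplanar graphs, and it would be good to know exactly which minor-closed classes obey it.
\item \textbf{Surviving gaps.} General graphs also have complexities such as $2^{\Theta(\sqrt{\log n})}$~\cite{BHKLOS}. On bounded treewidth, does complexity $n^{o(1)}$ imply polylogarithmic complexity?
\end{enumerate}

\end{document}
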